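\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\CC}{\textup{CC}}
\newcommand{\UCC}{\textup{UCC}}
\newcommand{\MS}{\textup{MS}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ins}{\mathsf{insert}}
\newcommand{\meld}{\mathsf{meld}}
\newcommand{\member}{\mathsf{member}}

\title{Separating Incremental Congruence Closure from Union-Find}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The congruence closure of $n$ flat ground equations can be maintained in
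$\OO(\log n)$ amortized time per equation, with queries in constant time.
For equations between constants, union-find reduces the cost to an inverse
Ackermann function. It has not been known whether such a bound is also
possible in the presence of function symbols. We show that it is not. In the
cell-probe model, constant query time forces $\Omega(\log n/\log\log n)$
amortized time per equation, and every data structure needs
$\Omega(\sqrt{\log n}/\log\log n)$ amortized time per operation. These bounds
are unconditional, allow Las Vegas randomization, and already hold for sets
under insertion, union and membership. For such sets we give a nearly
matching data structure with $\OO(\sqrt{\log n})$ time per operation. We also
maintain congruence closures over any number of unary symbols with constant
query time and $\OO(\log n/\log\log n)$ time per equation, which is optimal.
\end{abstract}

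%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
\label{sec:intro}

This article is about three incremental problems, in which updates only add
information and each operation has to be finished before the next one is
revealed. The problems are
\begin{itemize}
\item
congruence closure (\CC), where updates add ground equations and queries ask
whether an equation follows from those added so far;
\item
unary congruence closure (\UCC), the special case in which all function
symbols are unary, but their number is not bounded; and
\item
meldable sets (\MS), where updates insert a key into a set or replace two
sets by their union, and queries test membership. A key may belong to many
sets.
\end{itemize}

In 1980, Downey, Sethi and Tarjan~\cite{DST80} showed how to compute the
congruence closure of $n$ flat equations in $\OO(n\log n)$ time. The
incremental algorithm of Nieuwenhuis and Oliveras~\cite{NO07}, which was
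designed for SMT solvers, has the same total cost and answers flat queries in
constant time. In both algorithms the logarithm comes from moving the table
entries of the smaller of two merged classes. The same method solves \MS{}
within the same bounds.

Without function symbols, \CC{} is the union-find problem, which takes
$\OO(\alpha(n))$ amortized time per operation, where $\alpha$ is the inverse
Ackermann function~\cite{T75}. Almost linear total time is also possible for
a fixed number of unary symbols~\cite{CCP18,T06}. To our knowledge, the only
previous lower bound for \CC{} is the inverse Ackermann bound inherited from
union-find~\cite{FS89,KST02}. This left open whether congruence closures can
be maintained as cheaply as equivalence relations.

We answer this question in the negative. In Section~\ref{sec:lower} we prove
that, for each of the three problems, amortized update time $t_u$ and query
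time $t_q$ on words of $w$ bits satisfy
\[
  t_u\cdot t_q\log(2t_q)=\Omega\Bigl(\frac{\log n}{\log w}\Bigr).
\]
For $w=\Theta(\log n)$, the classical algorithm is therefore within a factor
$\OO(\log\log n)$ of the best one with constant query time, and no data
structure achieves $o(\sqrt{\log n}/\log\log n)$ time per operation. In
Section~\ref{sec:upper} we solve \MS{} in $\OO(\sqrt{\log n})$ time per
operation, which determines its complexity up to a factor $\OO(\log\log n)$.
In Section~\ref{sec:unary} we solve \UCC{} with constant query time and update
time $\OO(\log n/\log\log n)$, matching the lower bound up to a constant
factor. The reductions between the problems are collected in
Section~\ref{sec:common}. Section~\ref{sec:rel} reviews related work, and
Section~\ref{sec:end} lists the gaps that remain.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Preliminaries}
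\label{sec:prel}

Logarithms are to base $2$, we write $[n]$ for $\{1,\dots,n\}$, and $n$ is
always assumed to be sufficiently large.

A ground equation is \emph{flat} if it has one of the shapes $a\approx b$,
$f(a)\approx b$ and $f(a,a')\approx b$, where $a$, $a'$ and $b$ are constants.
Arbitrary ground equations can be brought into this form by currying and
naming subterms~\cite{NO07}. An equation \emph{follows from} a set of
equations if it holds in every model of that set. An instance of \CC{} of
size $n$ has $n$ constants and $n$ function symbols. An update adds a flat
equation, and a query asks whether a given flat equation follows from those
added so far. In \UCC{} all function symbols are unary.

An instance of \MS{} of size $n$ has sets $S_1,\dots,S_n\subseteq[n]$, which
are initially empty. Their elements are called \emph{keys}. The update
$\ins(a,x)$ adds $x$ to $S_a$. The update $\meld(a,b)$, for $a\neq b$,
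replaces $S_a$ by $S_a\cup S_b$ and retires the name $b$, which may not be
used again. The query $\member(a,x)$ asks whether $x\in S_a$.

Let $t_u,t_q\geq1$ be integers. A data structure for instances of size $n$
has \emph{update time} $t_u$ and \emph{query time} $t_q$ if every sequence of
at most $n$ updates and $q$ queries takes expected time at most $nt_u+qt_q$.
So both bounds are amortized, and the expectation is over the random choices
of the data structure. Answers must always be correct.

Our lower bound holds in the \emph{cell-probe model}~\cite{Y81}. The memory
has $2^w$ cells of $w\geq\log n$ bits each, which are initially zero. We
identify cells with their addresses. An operation knows its arguments, its
position in the sequence, and a random string shared by all operations. It
obtains everything else by \emph{probes}, each of which reads one cell and may
overwrite it. Queries may write as well. Time is the number of probes.

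Our upper bounds hold on a word RAM with $w=\Theta(\log n)$, and hence in the
cell-probe model. We use three standard tools. There are hash tables with
constant lookup time and constant expected amortized insertion
time~\cite{DKM94}. There are pairwise independent hash functions from $[n]$ to
strings of $\OO(\log n)$ bits that can be evaluated in constant
time~\cite{D96}. Finally, $k$ words can be sorted in $\OO(k\log\log k)$
time~\cite{H04}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Relating Sets and Equations}
\label{sec:common}

This section provides two reductions. The first one transfers lower bounds
from \MS{} to \UCC{} and \CC. The second one is the basis of our algorithm for
\UCC.

\subsection{From Sets to Equations}
\label{sec:toeq}

We regard the names of the sets as constants, and add a constant $\top$ and a
unary symbol $f_x$ for each key $x$. The update $\ins(a,x)$ adds the equation
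$f_x(a)\approx\top$, and $\meld(a,b)$ adds $a\approx b$.

\begin{lemma}
\label{lem:toeq}
If $a$ is not retired, then $f_x(a)\approx\top$ follows from the equations
added so far if and only if $x\in S_a$.
\end{lemma}

\begin{proof}
If $x\in S_a$, then $f_x(b)\approx\top$ was added for some $b$ that is
connected to $a$ by equations between constants. For the converse, consider
the algebra whose elements are $\top$, $\bot$ and the names that are not
retired. Interpret each name as the name of the set into which its set has
been melded, or as itself if it is not retired. Let $f_x$ map $a$ to $\top$ if
$x\in S_a$, and everything else to $\bot$. This algebra satisfies all added
equations.
\end{proof}

The reduction has two useful variants. First, one binary symbol suffices: we
add a constant $\bar x$ for each key and write $f(a,\bar x)$ in place of
$f_x(a)$. Secondly, queries can be restricted to pairs of constants: we add
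$f_x(a)\approx c$ for a fresh constant $c$ and ask for $c\approx\top$. The
added equation only defines $c$, so it has no consequences for the other
symbols. This variant costs one constant and one update per query.

\begin{example}[running example]
\label{ex:run}
The updates $\ins(1,x)$, $\ins(2,y)$, $\ins(3,x)$ and $\meld(1,2)$ yield the
equations
\[
  f_x(1)\approx\top\qquad f_y(2)\approx\top\qquad
  f_x(3)\approx\top\qquad 1\approx2 .
\]
Now $f_y(1)\approx\top$ follows, but $f_y(3)\approx\top$ does not. The key $x$
lies in two different sets. So, unlike in union-find, membership cannot be
decided by finding the one set that contains a key.
\end{example}

\subsection{From Unary Equations to Sets}
\label{sec:tosets}

For the opposite direction we let each inserted key carry a \emph{value}. A
\emph{lookup} is a membership query that, if it succeeds, returns one of the
values attached to the key in the given set. We also need to list the common
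keys of two sets just before melding them.

We keep a partition of the constants into classes, a meldable set for each
class, and a list of pending equations between constants. An update
$a\approx b$ is added to this list. For an update $f(a)\approx b$ we look up
$f$ in the set of the class of $a$, add $b\approx b'$ to the list if a value
$b'$ is found, and then insert $f$ with value $b$. After each update we remove
equations $a\approx b$ from the list until it is empty. Whenever $a$ and $b$
lie in different classes, we do the following.
\begin{enumerate}
\item
List the common keys of the two sets in increasing order.
\item
For each common key, look up values $c$ and $c'$ in the two sets, and add
$c\approx c'$ to the list.
\item
Meld the sets and unite the classes.
\end{enumerate}
A query $a\approx b$ succeeds if $a$ and $b$ are in the same class. A query
$f(a)\approx b$ succeeds if looking up $f$ in the set of the class of $a$
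returns a constant from the class of $b$.

\begin{example}[continued from Example~\ref{ex:run}]
Adding $f_y(3)\approx c$ inserts $f_y$ with value $c$ into the set of the
class $\{3\}$. If we then add $1\approx3$, the common keys are $f_x$ and
$f_y$. They produce the pending equations $\top\approx\top$ and
$\top\approx c$.
\end{example}

\begin{lemma}
\label{lem:tosets}
This procedure solves \UCC. For $n$ updates it performs at most $n$
insertions, fewer than $n$ melds and $\OO(n)$ lookups, it lists at most $n$
common keys, and it needs $\OO(n\log\log n)$ further time. A query takes at
most one lookup and constant further time.
\end{lemma}

\begin{proof}
Every pending equation follows from the input, so positive answers are
correct. Moreover, the procedure maintains that all values attached to one key
in one set are equal modulo the partition and the pending equations. When
nothing is pending, we therefore obtain an algebra on the classes and an extra
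element $\bot$, in which $f$ maps a class to the class of its value for the
key $f$, and to $\bot$ if there is none. This algebra satisfies the input and
refutes every query that is answered negatively.

A meld decreases the sum of the cardinalities of all sets by the number of
common keys, and only insertions increase this sum. So at most $n$ common keys
are listed, and at most $2n$ equations are ever pending.

To represent the partition, let each constant point to a group and each group
to its class, so that classes are found in constant time. When two classes are
united, consider the one with fewer constants. If it has fewer than $\log n$
constants, we move them into one group of the other class. Otherwise we
redirect its groups. A constant is moved $\OO(\log\log n)$ times. A class with
fewer than $\log n$ constants has a single group, and in all other classes
every group has at least $\log n$ constants. So at most $n/\log n$ groups are
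ever redirected, each at most $\log n$ times.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Bounding the Cost of Melding}
\label{sec:lower}

In this section we prove the lower bound for \MS. Fix a cell-probe data
structure with update time $t_u$ and query time $t_q$. Our goal is
\begin{equation}
\label{eq:goal}
  t_u\cdot t_q\log(2t_q)\cdot\log w=\Omega(\log n),
\end{equation}
so we may assume that $t_u\leq\log n$.

We insert $m=\Theta(n)$ random keys and meld the resulting sets in $R$ phases.
If one phase were too cheap, then a message much shorter than $m$ bits would
allow us to simulate many queries, for many different ways of choosing the
melds. Each negative answer shows that a key is absent from all sets that were
melded. In this way we would rule out a constant fraction of all pairs of a
set and a key, which is impossible with so short a message.

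\subsection{Hard Sequences}

Let $m$ be the largest power of $256$ with $2m\leq n$, so that $n<512m$. We
use the constants $\gamma=2^{16}$ and $\beta=4\gamma$, and the parameters
\begin{gather*}
  u=\sqrt m\qquad p=w^{-3}\qquad t=2^{13}t_q\qquad g=\lceil\log w\rceil\\
  d=8gt\qquad K=2\beta^d\qquad
  R=\Bigl\lfloor\frac{\log m}{8\log K}\Bigr\rfloor .
\end{gather*}
We have $\log K=\Theta(t_q\log w)$. If $R=0$, this already
implies~\eqref{eq:goal}. So we assume $R\geq1$, and then
\begin{equation}
\label{eq:R}
  R=\Omega\Bigl(\frac{\log n}{t_q\log w}\Bigr),\qquad
  Rt_q\leq\log m,\qquad
  w,t\leq K\leq K^R\leq m^{1/8}.
\end{equation}

\begin{definition}
\label{def:hard}
For $0\leq\ell\leq R$ let $s_\ell=m^{1/8}K^\ell$, $N_\ell=m/s_\ell$ and
$k_\ell=\lfloor s_\ell t_u/(Rt_q)\rfloor$. The \emph{hard sequence} first
inserts $m$ independent uniform keys $X=(X_1,\dots,X_m)\in[u]^m$, placing
$s_0$ of them in each of $N_0$ sets. These are the sets of \emph{level}~$0$.
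Then it runs \emph{phases} $\ell=0,\dots,R-1$. Phase $\ell$ has $N_\ell$
\emph{rounds}, which are divided into groups of $K$ consecutive rounds. Each
group has a \emph{target}, a fixed set that has not been used before. A round
\begin{enumerate}
\item
picks uniformly one of the sets of level $\ell$ that are not yet retired,
\item
melds it into the target, and
\item
makes $k_\ell$ queries to the target, with independent uniform keys from
$[u]$.
\end{enumerate}
The targets of phase $\ell$ are the sets of level $\ell+1$.
\end{definition}

The numbers $s_\ell$, $N_\ell$ and $K$ are powers of two, with
$s_\ell\leq m^{1/4}$ and $N_\ell\geq m^{3/4}\geq2K$. Each set of level $\ell$
collects the keys of exactly $s_\ell$ insertions, and which insertions these
are does not depend on $X$. The sequence uses at most $2N_0\leq n$ sets, at
most $m+2N_0\leq n$ updates, and at most $mt_u/t_q$ queries.

A \emph{test round} is a round in the first half of its phase and in the
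second half of its group. A \emph{test position} is the position of a query in
a test round.

\begin{lemma}
\label{lem:phase}
We can fix the random string of the data structure and a phase $\ell$ such
that the following holds for $\kappa=2^{12}s_\ell t_u/R$ and a uniformly
chosen test position $\theta$ of that phase.
\begin{enumerate}
\item
For $1\leq L\leq K/2$, the $L$ rounds that end with the round of $\theta$ make
at most $L\kappa$ probes in expectation.
\item
The query at position $\theta$ makes at most $t$ probes in expectation.
\end{enumerate}
\end{lemma}

\begin{proof}
The hard sequence makes at most $nt_u+mt_u\leq2^{10}mt_u$ probes in
expectation. Fix a random string for which this bound holds, and a phase with
at most $2^{10}mt_u/R=N_\ell\kappa/4$ expected probes. The phase has
$N_\ell/4$ test rounds, and each round lies in at most $L$ of the windows
considered in the first claim. This proves that claim. By~\eqref{eq:R} we have
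$s_\ell t_u/(Rt_q)\geq1$, and so $k_\ell\geq s_\ell t_u/(2Rt_q)$. Taking $L=1$
now bounds the cost of the query by $\kappa/k_\ell\leq t$.
\end{proof}

From now on the random string and the phase are fixed as in this proof, and we
write $s$ and $N$ for $s_\ell$ and $N_\ell$. The position $\theta$ is chosen
independently of the hard sequence, and the query at this position is the
\emph{test query}.

\subsection{Planting the Probes in a Sample}

For $j\in[d]$ let $L_j=\beta^{d-j}$. \emph{Epoch} $j$ starts at the beginning
of the $L_j$ rounds that end with the round of $\theta$. It ends where epoch
$j+1$ starts or, for $j=d$, just before the test query. The number $M_j$ of
melds in epoch $j$ satisfies $L_j/2\leq M_j\leq L_j$. As $L_1\leq K/2$, all
these melds go into the set that the test query inspects.

Let $\omega_j$ consist of the random choices of sets and query keys in epoch
$j$, and let $\omega_0$ consist of those made before epoch~$1$. We call
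$\omega=(\omega_0,\dots,\omega_d)$ a \emph{history}, and its distribution for
a given $\theta$ the \emph{prior}. Let $x$ be the key of the test query. Then
$X$, $\omega$ and $x$ are independent. They determine the set
$Q=Q(X,\omega,x)$ of cells probed by the test query. Here and below, the
dependence on $\theta$ is left implicit.

Let $V$ contain each cell with probability $p$, independently of all other
choices, and let $\nu$ be the distribution of $V$. We hide $Q$ in this sample
by forming $C=V\cup Q$. The following quantities measure what $C$ reveals
about the history. For any values of $X$, $x$ and $C$, let
\[
  \lambda_d(\omega)=
  \begin{cases}
    p^{-|Q(X,\omega,x)|}&\text{if }Q(X,\omega,x)\subseteq C,\\
    0&\text{otherwise.}
  \end{cases}
\]
For $0\leq j<d$, let $\lambda_j(\omega_0,\dots,\omega_j)$ be the mean of
$\lambda_d$ when $\omega_{j+1},\dots,\omega_d$ are drawn from the prior given
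$\omega_0,\dots,\omega_j$, while $X$, $x$ and $C$ are held fixed.

Given $X$, $x$ and $\omega$, the probability that $V\cup Q$ equals a
particular set $C$ is $\nu(C)\lambda_d$. Averaging over the later epochs gives
\begin{equation}
\label{eq:like}
  \Pr[\,C\mid X,x,\omega_0,\dots,\omega_j\,]=\nu(C)\,\lambda_j
  \qquad(0\leq j\leq d).
\end{equation}
In particular, all $\lambda_j$ are positive for the history that actually
occurs.

\begin{definition}
\label{def:good}
Let $X$, $x$, $C$ and $i\in[d]$ be given. A history $\omega$ with
$Q=Q(X,\omega,x)$ is \emph{good} if
\begin{enumerate}
\item[(G1)]
$Q\subseteq C$ and $|Q|\leq8t$;
\item[(G2)]
the test query has a negative answer;
\item[(G3)]
when the test query starts, no cell of $Q$ was last written in an epoch $j$
with $i\leq j<i+g$; and
\item[(G4)]
$\lambda_j\leq\gamma^{j-i+1}\lambda_{i-1}$ for all $j$ with $i\leq j\leq d$.
\end{enumerate}
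\end{definition}

From now on, $i$ is uniform in $[d]$ and independent of the previous choices.

\begin{lemma}
\label{lem:good}
The actual history is good with probability at least $1/2$.
\end{lemma}

\begin{proof}
We show that each condition fails with probability at most $1/8$. For (G1)
this is Markov's inequality, since $\E|Q|\leq t$ and $Q\subseteq C$ always
holds. Condition (G2) fails with probability at most $m^{1/4}/u\leq1/8$. Each
cell of $Q$ violates (G3) for at most $g$ values of $i$, so (G3) fails with
probability at most $gt/d=1/8$.

For (G4), put $\lambda_{-1}=1$. We have $\sum_C\nu(C)\lambda_{j-1}=1$ for
$0\leq j\leq d$, so~\eqref{eq:like} implies $\E[\lambda_{j-1}/\lambda_j]\leq1$.
For $j=0$, Jensen's inequality yields $\E\log\lambda_0\geq0$. For $j\in[d]$,
let $\delta_j^+$ and $\delta_j^-$ be the positive and the negative part of
$\log(\lambda_j/\lambda_{j-1})$. Then $\delta_j^-\leq\lambda_{j-1}/\lambda_j$,
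and so $\E\delta_j^-\leq1$. Since $\log\lambda_d=3|Q|\log w$, we obtain
\[
  \E\sum_{j=1}^d\delta_j^+
  =\E\log\lambda_d-\E\log\lambda_0+\E\sum_{j=1}^d\delta_j^-
  \leq3gt+d\leq2d .
\]
If (G4) fails for $i$, then there is an interval $\{i,\dots,j\}$ on which the
mean of the $\delta^+$ exceeds $\log\gamma=16$. Take such an interval for the
least failing index, then one for the least failing index after its end, and
so on. These intervals are disjoint and cover all failing indices. Hence at
most $\frac1{16}\sum_j\delta_j^+$ indices fail, which is at most $d/8$ in
expectation.
\end{proof}

\subsection{Searching for Alternative Histories}

Next we keep $C$ and the history before epoch $i$, and draw the remaining
epochs anew. A single new history may be very unlikely to have all its probes
in $C$. However, condition (G4) implies that a constant number of attempts per
epoch is enough.

\begin{definition}
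A \emph{tree of alternatives} is a complete $2\gamma$-ary tree of height
$d-i$ in which each node at depth $e$ is labeled with choices for epoch $i+e$.
The label is drawn from the prior, given $\omega_0,\dots,\omega_{i-1}$ and the
labels of the ancestors, using fresh randomness. Each leaf determines a
history, namely $\omega_0,\dots,\omega_{i-1}$ followed by the labels on its
path. The leaf is \emph{good} if this history is good for the given $X$, $x$,
$C$ and $i$.
\end{definition}

\begin{lemma}
\label{lem:tree}
A tree of alternatives has a good leaf with probability at least
$1/(4\gamma)$.
\end{lemma}

\begin{proof}
Condition on $\theta$, $i$, $X$, $x$, $C$ and $\omega_0,\dots,\omega_{i-1}$.
Let $\pi$ be the conditional probability that the actual history is good. By
Lemma~\ref{lem:good}, it suffices to show that there is a good leaf with
conditional probability at least $\pi/(2\gamma)$. We may assume $\pi>0$.

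For a history that extends $\omega_0,\dots,\omega_{i-1}$, let
$\varphi=\lambda_d/\lambda_{i-1}$ if it is good, and $\varphi=0$ otherwise.
By~\eqref{eq:like} and Bayes' rule, the conditional distribution of the actual
history has density $\lambda_d/\lambda_{i-1}$ with respect to the prior. So
$\varphi$ has mean $\pi$ under the prior. The labels of the tree still follow
the prior. Hence the average $Y$ of $\varphi$ over all leaves satisfies
$\E Y=\pi$.

Let $\varphi_e$ be the mean of $\varphi$ under the prior, given the epochs up
to $i+e$. If these epochs have no good extension, then $\varphi_e=0$.
Otherwise (G4) applies to them, and
$\varphi_e\leq\lambda_{i+e}/\lambda_{i-1}\leq\gamma^{e+1}$. Therefore
$\E\varphi_e^2\leq\gamma^{e+1}\pi$.

Consider two leaves whose lowest common ancestor has depth $e$. Their
histories are independent given the labels down to this ancestor, so the
product of their values of $\varphi$ has mean $\E\varphi_e^2$. This includes
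the case of equal leaves, where $\varphi_e=\varphi$. At most a fraction
$(2\gamma)^{-e}$ of the ordered pairs of leaves have their lowest common
ancestor at depth $e$. Thus
\[
  \E Y^2\leq\sum_{e\geq0}(2\gamma)^{-e}\gamma^{e+1}\pi=2\gamma\pi .
\]
By the Cauchy--Schwarz inequality,
$\Pr[Y>0]\geq(\E Y)^2/\E Y^2\geq\pi/(2\gamma)$.
\end{proof}

\subsection{Excluding Keys}

We now consider an encoder who knows $X$ and a decoder who does not. They
share randomness that is independent of $X$, and the encoder sends one
prefix-free message. We need two simple facts about such messages.

\begin{lemma}
\label{lem:exclude}
Suppose that the decoder computes sets $Z_1,\dots,Z_m\subseteq[u]$ such that
$X_k\notin Z_k$ always holds for all $k$. Then the expected length of the
message is at least $\E\sum_k|Z_k|/u$.
\end{lemma}

\begin{proof}
Fix the shared randomness. A message that leads to $Z_1,\dots,Z_m$ is sent
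with probability at most $\prod_k(1-|Z_k|/u)\leq2^{-\sum_k|Z_k|/u}$. So the
entropy of the message is at least the mean of $\sum_k|Z_k|/u$. The expected
length of a prefix-free message is at least its entropy.
\end{proof}

\begin{lemma}
\label{lem:filter}
Let $0<\eta<1$. For any set $W$ of cells, a message of expected length at most
$1+2|W|\log(1/\eta)$ lets the decoder compute a superset of $W$ that contains
each cell outside $W$ with probability $\eta$.
\end{lemma}

\begin{proof}
Share a sequence of independent random sets, each of which contains every cell
independently with probability $\eta$. Send the index $k$ of the first set
that includes $W$, using the Elias code with $1+2\lfloor\log k\rfloor$ bits.
The mean of $k$ is $\eta^{-|W|}$, and the bound follows by Jensen's
inequality.
\end{proof}

We call this superset an \emph{$\eta$-filter} for $W$.

The shared randomness comprises $\theta$, $i$, the actual history $\omega$,
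the sample $V$, and $J=\lfloor N/(2M_i)\rfloor$ trees of alternatives, with
independent randomness for one filter at each node. The roots are coupled as
follows. When epoch $i$ starts, at least $N/2$ sets of level $\ell$ are not yet
retired. We put them in a uniformly random order, and let the roots meld
consecutive disjoint stretches of $M_i$ sets. All other choices in the trees
are made with fresh randomness. Taken on its own, each tree then has the
distribution required by Lemma~\ref{lem:tree}. Moreover,
\begin{equation}
\label{eq:J}
  JM_i\geq N/4\qquad\text{and}\qquad J\leq N/L_i .
\end{equation}

Let the \emph{base memory} be the memory at the start of epoch $i$. The
encoder can compute it, and can execute the epochs along every path of every
tree. The message has four parts:
\begin{enumerate}
\item[(a)]
the cells of $V$ that were written before epoch $i$, with their contents in
the base memory;
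\item[(b)]
for each $x\in[u]$, the cells of $Q_x=Q(X,\omega,x)$, with their contents in
the base memory;
\item[(c)]
for each node at depth $e<g$, an $\eta_e$-filter for the cells written in its
epoch, where $\eta_e=2^{-e}/(32t)$; and
\item[(d)]
for each node at depth $e\geq g$, the cells written in its epoch, with their
contents at the end of that epoch.
\end{enumerate}
A list of $k$ cells with their contents has a prefix-free encoding of at most
$3wk+1$ bits.

\begin{lemma}
\label{lem:length}
The expected length of the message is $\OO(mt_u\log t/R)+o(m)$.
\end{lemma}

\begin{proof}
The whole sequence writes at most $2^{10}mt_u\leq2^{10}mw$ cells in
expectation, and $V$ is independent of it. So part (a) has expected length
$\OO(wp\cdot mw)+1=o(m)$. Part (b) has expected length at most $u(3wt+1)$,
which is $\OO(m^{3/4})$ by~\eqref{eq:R}.

Now fix $i$. By~\eqref{eq:J}, the number of nodes at depth $e$ is at most
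\[
  (2\gamma)^eN/L_i=2^{-e}N/L_{i+e}.
\]
So there are at most $2N=o(m)$ nodes in total. The path to a node at depth $e$
is distributed like the actual history up to epoch $i+e$. Hence, on average
over $\theta$, its epoch writes at most $L_{i+e}\kappa$ cells in expectation,
by Lemma~\ref{lem:phase}. All nodes at depth $e$ together account for at most
$2^{-e}N\kappa$ written cells. Parts (c) and (d) therefore have expected
length at most
\[
  2N+N\kappa\Bigl(\sum_{e<g}2^{1-e}\bigl(e+\log(32t)\bigr)
  +\sum_{e\geq g}3w\,2^{-e}\Bigr)=2N+\OO(N\kappa\log t),
\]
where we used $2^g\geq w$. Finally, $N\kappa=2^{12}mt_u/R$.
\end{proof}

From parts (a) and (b), the decoder learns the set $C_x=V\cup Q_x$ and its
contents in the base memory, for each $x\in[u]$. For every key $x$ and every
leaf, the decoder tries to simulate the test query with key $x$ after the
history of that leaf. Probes are served as in Figure~\ref{fig:sim}, and writes
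are made to a private copy. If the simulation ends with a negative answer,
then the decoder \emph{excludes} $x$ from the $M_i$ sets melded by the root of
that tree. This means that $x$ is put into $Z_k$ for all insertions $k$ that
belong to these sets.

\begin{figure}[t]
\hrule\smallskip
\begin{enumerate}
\item
If the simulated query has probed $y$ before, use the private copy.
\item
Otherwise, if $y$ is listed in part (d) for a node on the path to the leaf,
use the contents given for the deepest such node.
\item
Otherwise, if $y$ lies in the filter of a node on the path, give up.
\item
Otherwise, if $y\in C_x$, use its contents in the base memory.
\item
Otherwise give up.
\end{enumerate}
\hrule
\caption{Serving a probe to the cell $y$.}
\label{fig:sim}
\end{figure}

\begin{lemma}
\label{lem:gain}
We always have $X_k\notin Z_k$ for all $k$, and
$\E\sum_k|Z_k|/u\geq m/(32\gamma)$.
\end{lemma}

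\begin{proof}
Step 2 returns the result of the last write to $y$ before the test query. Step
4 is reached only if $y$ was not written in any epoch on the path, because
filters are supersets. So a simulation that does not give up is an actual
execution of the data structure on a legal sequence, and its answer is
correct. In that sequence, the sets melded by the root are subsets of the
queried set. This proves the first claim.

For the second claim, fix $\theta$, $i$ and one of the trees, and let $x$ be
uniform in $[u]$. Then $C_x$ is the set $C$ of the previous subsections. Let
$\sigma(\theta,i)$ be the probability that the tree has a good leaf. Suppose
that it has one, and take the leftmost. This choice does not depend on the
randomness of the filters.

By (G1), the test query at this leaf probes at most $8t$ cells, and all of
them lie in $C_x$. So step 5 is never reached. By (G3), a probed cell that is
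not served by step 1 or 2 was not written in any epoch on the path. It
therefore lies in the filter at depth $e$ with probability $\eta_e$. Hence the
simulation gives up with probability at most $8t\sum_e\eta_e\leq1/2$.
Otherwise $x$ is excluded, by (G2).

The roots meld disjoint collections of $M_i$ sets, and each set stands for $s$
insertions. Using~\eqref{eq:J}, the conditional mean of $\sum_k|Z_k|/u$ is
thus at least
\[
  JM_i\,s\cdot\sigma(\theta,i)/2\geq m\,\sigma(\theta,i)/8 .
\]
By Lemma~\ref{lem:tree}, the mean of $\sigma(\theta,i)$ is at least
$1/(4\gamma)$.
\end{proof}

It remains to compare the last two lemmas.

\begin{theorem}
\label{thm:lower}
Every cell-probe data structure for \MS, \UCC{} or \CC{} with update time
$t_u$ and query time $t_q$ satisfies
\[
  t_u\cdot t_q\log(2t_q)=\Omega\Bigl(\frac{\log n}{\log w}\Bigr).
\]
For \CC{} this holds even if there is only one function symbol.
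\end{theorem}

\begin{proof}
For \MS, Lemmas~\ref{lem:exclude}, \ref{lem:length} and~\ref{lem:gain} give
\[
  \frac{m}{32\gamma}\leq\OO\Bigl(\frac{mt_u\log t}{R}\Bigr)+o(m).
\]
So $t_u\log t=\Omega(R)$. Together with $\log t=\OO(\log(2t_q))$
and~\eqref{eq:R}, this is~\eqref{eq:goal}. The other two problems follow by
Lemma~\ref{lem:toeq} and its first variant, which increase the size of the
instance by a constant factor.
\end{proof}

\begin{corollary}
\label{cor:lower}
Let $w=(\log n)^{\OO(1)}$, and consider any data structure for \MS, \UCC{} or
\CC.
\begin{enumerate}
\item
If the query time is constant, then the update time is
$\Omega(\log n/\log\log n)$.
\item
Some sequence of at most $n$ updates and $n$ queries takes expected time
\[
  \Omega\bigl(n\sqrt{\log n}/\log\log n\bigr).
\]
For \UCC{} and \CC{} this holds even if every query compares two constants.
\end{enumerate}
\end{corollary}

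\begin{proof}
The first claim is immediate. For the second, suppose that all such sequences
for \MS{} take expected time at most $nT$, where $T\geq1$ is an integer. The
time bounds were only applied to the hard sequence, which for $t_u=t_q=T$ has
at most $m$ queries. So~\eqref{eq:goal} gives
$T^2\log(2T)=\Omega(\log n/\log\log n)$, and hence
$T=\Omega(\sqrt{\log n}/\log\log n)$. With at most $n$ queries, both variants
in Section~\ref{sec:toeq} produce instances of size $\OO(n)$.
\end{proof}

\begin{remark}
In the instances produced by Lemma~\ref{lem:toeq}, congruence never forces two
classes of constants to be united. The lower bound is thus not caused by long
chains of propagated equations. It is the cost of finding out which function
symbols have been applied to a class.
\end{remark}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Melding Sets Efficiently}
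\label{sec:upper}

In this section we show that Theorem~\ref{thm:lower} is nearly tight for \MS.
The idea is to move a key to a new hash table only when its set has grown by a
large factor. In between, we move short fingerprints, many of which fit into
one word. We support values as in Section~\ref{sec:tosets}. The notation of
Section~\ref{sec:lower} is no longer in force.

\subsection{Blocks and Runs}

The parameters are an integer $r\geq1$ and a power of two $\rho\geq2$ such
that $K=\rho^r$ satisfies $\log K\leq\sqrt{\log n}$. Let $P$ be the largest
power of two with $P(3\log K+\log P)\leq\frac14\log n$. Then
\begin{equation}
\label{eq:P}
  P\leq\log n\qquad\text{and}\qquad
  P=\Omega\Bigl(\frac{\log n}{\log K+\log\log n}\Bigr).
\end{equation}

Each insertion creates an \emph{item}, which consists of a key and a value.
The \emph{weight} of a set is its number of items. Let $s_\ell=PK^\ell$. A set
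has \emph{stage} $\ell\geq0$ if its weight is at least $s_\ell$ and less than
$s_{\ell+1}$. Sets of weight less than $P$ have stage $-1$.

A \emph{block} is a list of items, together with a hash table that maps each
of their keys to the first value attached to it. A set of stage $-1$ is stored
as a single block, which we call \emph{open}. The items of a set of stage
$\ell\geq0$ are divided into one open block with fewer than $s_\ell$ items and
fewer than $K$ \emph{closed} blocks with exactly $s_\ell$ items each. The
closed blocks are arranged in \emph{runs}, at most one for each \emph{rank}
$j\in\{0,\dots,r-1\}$. A run of rank $j$ is an array of at least $\rho^j$ and
fewer than $\rho^{j+1}$ blocks.

Each run has an index that leads from a key to the blocks that may contain it.
Let $h$ be a pairwise independent hash function with values of
$2\lceil\log n\rceil$ bits, chosen independently of the hash tables. Let
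$h_\ell(x)$ consist of the first $\log(K^2s_\ell)$ bits of $h(x)$. The last
$\log(K^2P)$ bits of $h_\ell(x)$ are the \emph{fingerprint} of $x$.

\begin{definition}
The \emph{index} of a run of stage $\ell$ and rank $j$ is an array of
$H_j=\rho^{j+1}K^\ell$ \emph{chains}. The chain of a key $x$ is selected by
the first $\log H_j$ bits of $h_\ell(x)$. For each block of the run, and each
value that $h_\ell$ takes on the keys of this block, the corresponding chain
holds one \emph{record}. It consists of the fingerprint and the position of
the block in the run. Within a chain, records are ordered by these positions.
\end{definition}

The chain and the fingerprint of $x$ together determine $h_\ell(x)$. A record
has $3\log K+\log P$ bits. We store a chain as a list of words with $P$
records each, where only the last word may hold fewer. Such a word uses at
most $\frac14\log n$ bits. Hence we can compute tables in $o(n)$ time that let
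us
\begin{itemize}
\item
add a number to all positions in a word;
\item
extract from a word the records whose fingerprints start with a given bit
string; and
\item
list the pairs of records with equal fingerprints in two words,
\end{itemize}
each in constant time plus the time to read the resulting list.

\begin{lemma}
\label{lem:query}
A lookup takes $\OO(r)$ expected time.
\end{lemma}

\begin{proof}
To look up $x$, we first try the open block. Then, for each run, we scan the
chain of $x$ word by word. For each record with the fingerprint of $x$ we try
the indicated block, and we stop as soon as $x$ is found.

Every record that we pass stems from a key other than $x$. The division of the
items into blocks and runs does not depend on $h$. So in a run of rank $j$ we
expect to pass at most $\rho^{j+1}s_\ell/H_j=P$ records, which fill
$\OO(1)$ words. We expect to try at most $Ks_\ell/(K^2s_\ell)\leq1$ blocks in
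vain.
\end{proof}

\subsection{Performing Updates}

To \emph{put} an item into a set of stage $\ell$, we add it to the open block.
If $\ell\geq0$ and this block now has $s_\ell$ items, we close it, make it a
run of rank $0$, and start a new open block. Creating this run takes
$\OO(s_\ell+H_0)$ time.

Whenever a set has two runs of the same rank $j$, we \emph{merge} them. We
concatenate their arrays of blocks, shift the positions in the records of the
second run, and concatenate corresponding chains. There are fewer than
$2\rho^{j+1}s_\ell=2PH_j$ records, so this takes $\OO(H_j)$ time. If the
result has at least $\rho^{j+1}$ blocks, we \emph{promote} it to rank $j+1$ by
splitting each chain into $\rho$ chains. The bits that govern this split are
part of the fingerprint. So $\rho$ extractions per word suffice, and the
promotion takes $\OO(H_{j+1})$ time.

We treat an insertion as a meld with a set of weight one. To meld sets $A$ and
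$B$, where $A$ has at least the weight of $B$, we distinguish three cases.
\begin{enumerate}
\item
If the union has a higher stage than $A$, we put all items of $A$ and $B$ into
an empty representation for that stage.
\item
Otherwise, if the stage of $B$ is $-1$ or lower than that of $A$, we put all
items of $B$ into $A$.
\item
Otherwise $A$, $B$ and their union have the same stage $\ell\geq0$. We hand the
runs of $B$ over to $A$, and put the items of the open block of $B$ into $A$.
\end{enumerate}

\begin{lemma}
\label{lem:update}
A sequence of $n$ updates takes expected time
\[
  \OO\Bigl(n\log\log n+n\,\frac{\log n}{\log K}
  \Bigl(1+\frac{r\rho}{P}\Bigr)\Bigr),
\]
and the third case occurs at most $n/s_\ell$ times in stage $\ell$.
\end{lemma}

\begin{proof}
There are $\OO(\log n/\log K)$ stages. An item that is put in one of the first
two cases either reaches a higher stage, or stays in stage $-1$ while the
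weight of its set at least doubles. This happens
$\OO(\log P+\log n/\log K)$ times per item.

Fix a stage $\ell\geq0$. New sets of this stage arise only in the first case,
and then at least $s_\ell$ items enter the stage for the first time. So this
happens at most $n/s_\ell$ times. The third case reduces the number of sets of
stage $\ell$, so it occurs at most $n/s_\ell$ times as well. Setting up the
new sets and executing the third case therefore takes $\OO(n+nr/P)$ time,
apart from creating, merging and promoting runs.

An item enters at most one closed block of stage $\ell$, so there are at most
$n/s_\ell$ such blocks. The rank of the run that contains a block never
decreases. Hence at most $n/(\rho^js_\ell)$ runs are created with rank $j$ or
promoted to it. Each merge in rank $j$ reduces the number of such runs, so the
same bound holds for merges. Each of these events costs $\OO(H_j)$, plus
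$\OO(s_\ell)$ for a creation. Since $H_j\cdot n/(\rho^js_\ell)=n\rho/P$, the
total over all ranks is $\OO(n+nr\rho/P)$.
\end{proof}

\begin{theorem}
\label{thm:upper}
On the word RAM, \MS{} can be solved with query time $\OO(r)$ and update time
\begin{enumerate}
\item
$\OO(\log n/r)$, for every integer $1\leq r\leq\sqrt{\log n}$; and
\item
$\OO(\log n/(r\log\log n))$, for every integer $1\leq r\leq(\log n)^{1/3}$.
\end{enumerate}
\end{theorem}

\begin{proof}
Take $\rho=2$ in the first case and $\rho=\Theta((\log n)^{1/4})$ in the
second. In both cases $\log K\leq\sqrt{\log n}$, and $r\rho/P=\OO(1)$
by~\eqref{eq:P}. The bounds follow from Lemmas~\ref{lem:query}
and~\ref{lem:update}.
\end{proof}

\begin{remark}
For $r=\lfloor\sqrt{\log n}\rfloor$ all operations take $\OO(\sqrt{\log n})$
time, which is within a factor $\OO(\log\log n)$ of
Corollary~\ref{cor:lower}. The second bound is within a factor
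$\OO(\log(2r))$ of Theorem~\ref{thm:lower}.
\end{remark}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Maintaining Unary Congruence Closures}
\label{sec:unary}

In this section we solve \UCC{} with constant query time and optimal update
time. We use the data structure of Section~\ref{sec:upper} with $r=1$ and
$K=\rho=\Theta((\log n)^{1/4})$. Then $K\leq P$, each set has at most one run,
and lookups take constant expected time. In view of Lemma~\ref{lem:tosets}, it
remains to list common keys. For this purpose, each closed block gets a second
hash table, which maps a value of $h_\ell$ to the keys of the block with that
value. It is built in $\OO(s_\ell)$ expected time when the block is closed.

\begin{lemma}
\label{lem:common}
In any sequence of $n$ updates, the common keys of the operands of all melds
can be listed, in increasing order for each meld, in expected total time
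$\OO(n\log n/\log\log n)$.
\end{lemma}

\begin{proof}
Consider a meld of $A$ and $B$ with $c$ common keys. In the first two cases we
look up the key of each item of $B$ in $A$. Up to a constant factor, this
costs no more than the meld. In the third case we look up the keys of each
open block in the other set, in $\OO(s_\ell)$ expected time.

If both sets have a run, we also compare corresponding chains, each word of
one with each word of the other. Two records with equal fingerprints determine
a value of $h_\ell$ and two blocks. We look up all keys of the first block
that have this value in the second block. This finds all keys that occur in
both runs.

Call a block together with one of its keys an \emph{entry}. Each run has fewer
than $Ks_\ell$ entries. Among the pairs of an entry from each run, at most
$K^2c$ have equal keys. Every other pair has the same value of $h_\ell$ with
probability $1/(K^2s_\ell)$, and the same chain with probability
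$1/H_0=P/(Ks_\ell)$. So we expect at most $s_\ell+K^2c$ pairs of entries with
the same value of $h_\ell$. This bounds the number of matching pairs of
records and the number of lookups they cause. If the two chains with number
$v$ have $a_v$ and $b_v$ records, then the expected number of pairs of words
is at most
\[
  \E\sum_v\Bigl(1+\frac{a_v}{P}\Bigr)\Bigl(1+\frac{b_v}{P}\Bigr)
  \leq H_0+\frac{2Ks_\ell}{P}+\frac{Ks_\ell P+K^2c}{P^2}
  =\OO(s_\ell+K^2c).
\]

By Lemma~\ref{lem:update}, the terms $\OO(s_\ell)$ add up to $\OO(n)$ in each
of the $\OO(\log n/\log\log n)$ stages. The numbers $c$ add up to at most $n$,
as in the proof of Lemma~\ref{lem:tosets}. So the terms $\OO(K^2c)$ add up to
$\OO(n\sqrt{\log n})$. Finally, we remove repetitions from each list with a
hash table and sort it. Sorting takes $\OO(n\log\log n)$ time in total.
\end{proof}

\begin{theorem}
\label{thm:unary}
On the word RAM, \UCC{} can be solved with constant query time and update time
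$\OO(\log n/\log\log n)$. No data structure with constant query time has
asymptotically smaller update time.
\end{theorem}

\begin{proof}
We run the procedure of Section~\ref{sec:tosets} on an instance of \MS{} of
size $2n$. Our time bounds assume that the sequence of set operations does not
depend on the random choices, so we have to check this. Items are moved in the
order of their lists, and therefore the blocks and runs are determined by the
preceding operations. A lookup returns the first value in the first block that
contains the key, where the open block comes first and the others follow in
the order of the run. Common keys are listed in increasing order. So no result
depends on the random choices, and by induction neither does the sequence of
set operations.

The upper bound now follows from Lemmas~\ref{lem:tosets}
and~\ref{lem:common} and Theorem~\ref{thm:upper}. The lower bound is the first
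part of Corollary~\ref{cor:lower}.
\end{proof}

\begin{remark}
Stallings folding is a special case of \UCC: an edge from $a$ to $b$ with
label $f$ contributes the equations $f(a)\approx b$ and $\bar f(b)\approx a$,
where $\bar f$ is a separate symbol for the inverse of $f$. Hence a graph with
$n$ vertices and edges can be folded in $\OO(n\log n/\log\log n)$ expected
time, whatever the number of labels.
\end{remark}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Related Work}
\label{sec:rel}

\subsection{Congruence Closure}

Nelson and Oppen~\cite{NO80} used congruence closure to decide the
quantifier-free theory of equality. As far as we are aware, the
$\OO(n\log n)$ bound of Downey, Sethi and Tarjan~\cite{DST80} has not been
improved, even for an unbounded number of unary symbols. Faster algorithms are
known when that number is fixed. Touikan~\cite{T06} performs Stallings folding
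in $\OO(n\log^*n)$ time for a free group of fixed rank. Chatterjee, Choudhary
and Pavlogiannis~\cite{CCP18} solve Dyck reachability in bidirected graphs
with $n$ vertices and $m$ edges in $\OO(m+n\alpha(n))$ time, for a constant
number of parenthesis types. They also derive a matching lower bound from
union-find. Corollary~\ref{cor:lower} shows that no incremental algorithm
attains such bounds uniformly in the number of symbols.

\subsection{Melding and Buffering}

For disjoint sets, \MS{} is the Boolean union-find problem of Kaplan, Shafrir
and Tarjan~\cite{KST02}, which has inverse Ackermann complexity. The mergeable
dictionaries of Iacono and \"Ozkan~\cite{IO10} take $\OO(\log n)$ amortized
time per operation and also support splits and predecessor search.

The trade-off within one phase of our hard sequence resembles the limits of
buffering in external memory. Verbin and Zhang~\cite{VZ10} showed that, with
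pages of $B$ words, insertions in $1-\varepsilon$ page accesses force
membership queries to make $\Omega(\log_Bn)$ accesses. Iacono and
P\u{a}tra\c{s}cu~\cite{IP12} extended this to a full trade-off. In their
setting every update brings a new random key. In ours, all keys are stored
before the first meld, and a meld supplies only $\OO(\log n)$ new bits although
it affects polynomially many keys.

Our data structure combines the logarithmic method of Bentley and
Saxe~\cite{BS80} with packed fingerprints. Bille, Pagh and Pagh~\cite{BPP07}
used such fingerprints for intersecting sets, and fingerprints with short
pointers to the full keys appear in~\cite{IP12}. The balance between packed
and individual moves that yields $\sqrt{\log n}$ is the one used by Chan and
P\u{a}tra\c{s}cu~\cite{CP10} for counting inversions.

\subsection{Lower Bound Techniques}

Geometrically decreasing epochs are due to Fredman and Saks~\cite{FS89}. Cell
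sampling was introduced by Panigrahy, Talwar and Wieder~\cite{PTW10} and
combined with epochs by Larsen~\cite{L12}. Describing written cells by a
filter follows P\u{a}tra\c{s}cu and Thorup~\cite{PT11}. Clifford, Gr{\o}nlund
and Larsen~\cite{CGL15} use one sample of cells for several alternative
updates in their lower bound for the multiphase problem. Planting a set in a
random sample and then applying the second moment method is an idea from the
proof of the spread lemma by Mossel, Niles-Weed, Sun and Zadik~\cite{MNSZ22}.
What we add is the analysis of this planting epoch by epoch, in
Lemmas~\ref{lem:good} and~\ref{lem:tree}.

Recently, Ko~\cite{K26a,K26b} obtained worst-case and amortized cell-probe
lower bounds for multiphase disjointness and for incremental graph problems
such as directed reachability. There the hard updates are few compared with
the preprocessed input. For our problems, building that input is part of the
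sequence, so a lower bound has to exceed its total size.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Conclusion}
\label{sec:end}

We have shown that incremental congruence closure is strictly harder than
union-find. With constant query time, the optimal update time is
$\Theta(\log n/\log\log n)$ for \MS{} and \UCC, and the classical bound for
\CC{} is optimal up to a factor $\OO(\log\log n)$. If queries and updates are
charged alike, all three problems need $\Omega(\sqrt{\log n}/\log\log n)$ time
per operation, and $\OO(\sqrt{\log n})$ suffices for \MS. The main step of the
lower bound is that the probes of a query, once hidden in a random sample,
reveal only a constant number of bits per epoch on average. A tree of
constant degree is then enough to find another history in which the query can
be simulated.

Several questions remain. For \CC{} and \UCC{} with unrestricted query time,
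there is still a roughly quadratic gap between the lower and the upper bounds.
For \MS{} the gap is a factor $\OO(\log\log n)$. We do not know whether
Theorem~\ref{thm:unary} extends to binary symbols, where the keys themselves
are classes that can be united. Finally, our lower bound needs the operations
to arrive one at a time, and says nothing about computing the congruence
closure of equations that are all given in advance.

\end{document}
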